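\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\title{Reducts of vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the vector space of countably infinite dimension over the field with $q=p^n$ elements. We show that $V$ has finitely many reducts up to first-order interdefinability if and only if $q$ is not a power of $9$ and no prime divisor of $q-1$ is congruent to $1$ modulo $p$. Whenever the number is finite, we list all closed permutation groups containing $\GL(V)$. For the remaining $q$ we construct an infinite chain of such groups, and determine every such group up to a pro-$p$ layer. Earlier classifications covered the prime fields, for which the number is always finite. The proof uses Ramsey theory to make the action of a permutation on the individual lines of $V$ canonical, and then isolates one line by perturbing one basis vector.
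\end{abstract}

\maketitle

\section{Reducts of homogeneous vector spaces}

Let $q=p^n$ be a prime power, and let $V$ be the vector space of countably infinite dimension over $\F_q$. We view $V$ as a structure with addition and a unary function for each scalar. It is the Fra\"iss\'e limit of the finite $\F_q$-spaces, and its geometry is one of the building blocks of $\omega$-categorical $\omega$-stable structures~\cite{CHL}.

A \emph{reduct} of $V$ is a relational structure on the same set whose relations are first-order definable in $V$ without parameters. We identify two reducts if each is a reduct of the other. The problem addressed here is to find the reducts of $V$, and in particular to decide whether there are finitely many. The answer depends on the arithmetic of $q$. Call $q$ \emph{tame} if it is not a power of $9$ and no prime divisor of $q-1$ is congruent to $1$ modulo $p$. We will prove that the number of reducts is finite exactly when $q$ is tame, and we will list them in that case.

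Reducts have been classified for many homogeneous structures, among them the rational order~\cite{Cameron}, the random graph~\cite{Thomas} and the random partial order~\cite{PPPPS}. Thomas' conjecture~\cite{Thomas} that their number is finite concerns finite relational languages, and says nothing about $V$. Bodor, Kalina and Szab\'o~\cite{BKS} showed that $V$ has four reducts when $q=2$. Bodor, Pinsker, Schiffer and Szab\'o~\cite{BPSS} treated the odd prime fields, and again found finitely many. On the other hand, naming a non-zero vector produces infinitely many reducts~\cite{BCS}. Related maximality theorems for projective and affine groups appear in~\cite{BR,KS}. To our knowledge, the problem for $V$ itself was open for all non-prime finite fields.

Since $V$ is $\omega$-categorical, its reducts correspond to the permutation groups on $V$ that contain $\GL(V)$ and are closed under pointwise convergence; see~\cite{Hodges}. We call these groups \emph{supergroups}. An element of a supergroup may fix every line of $V$ while permuting the $q-1$ non-zero vectors of each line in its own way. The main task is to understand how these permutations on different lines depend on one another. If $q$ is prime, they generate a group of order prime to $p$. For other $q$, composition factors of order $p$ may occur, and it is these that produce infinitely many reducts.

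Our main tool is the method of canonical functions~\cite{BP,BPT}, as used by Pach, Pinsker, Pluh\'ar, Pongr\'acz and Szab\'o for the random partial order~\cite{PPPPS}. One adds a linear order and constants, uses a Ramsey theorem to find a region where a given permutation behaves regularly, and deduces from this behaviour which other permutations the group contains. Canonical functions from $V$ to $V$ have infinitely many behaviours, so we apply the method instead to the permutations induced on the lines. Once these are canonical, a change of the lowest basis vector is visible on just one line. This observation drives both Proposition~\ref{prop:contains} and Lemma~\ref{lem:lifting}.

Several other ingredients have antecedents. The geometries in Section~\ref{sec:closure} are the ones predicted by the classification of $\omega$-categorical strongly minimal sets~\cite{CHL}; we give a direct proof, which also locates them inside $V$. The groups in our list are finite covers in the sense of~\cite{EIM}, and extend those of~\cite{BPSS}. Chains of Reed--Muller type, such as the one in Section~\ref{sec:chain}, go back to~\cite{AZ} and were used for reducts in~\cite{BCS}. Evans~\cite{Evans} applies canonization over constants to permutation modules.

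\section{The reducts of $V$}\label{sec:results}

We write $V^\times$ for $V\setminus\{0\}$. For a subfield $F$ of $\F_q$, let $V_F$ be $V$ regarded as an $F$-space, and let $\spn S_F$ be the $F$-span of $S$. Spans, subspaces and independence refer to $\F_q$ unless another field is named.

\subsection{The group formulation}

Let $\Gamma\le\F_q^\times$. We regard $\Gamma$ as a subgroup of $\Sym(\Gamma)$ via multiplication, and call the sets $\Gamma v$ with $v\in V^\times$ \emph{fibres}. Suppose that $g$ and $\beta$ are permutations of $V$ which fix $0$ and induce the same permutation of the fibres. We then say that $g$ \emph{lies over} $\beta$, and define the \emph{components} $g_v\in\Sym(\Gamma)$ of $g$ with respect to $\beta$ by
\[
 g(\lambda v)=g_v(\lambda)\,\beta(v)\qquad(\lambda\in\Gamma,\ v\in V^\times).
\]
If $g'$ lies over $\beta'$, then $gg'$ lies over $\beta\beta'$, and
\begin{equation}\label{eq:product}
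 (gg')_v=g_{\beta'(v)}\,g'_v .
\end{equation}
If $\beta(\mu v)=\theta(\mu)\beta(v)$ for all $\mu\in\Gamma$, where $\theta$ is an automorphism of $\Gamma$, then
\begin{equation}\label{eq:twist}
 g_{\mu v}=\theta(\mu)^{-1}\,g_v\,\mu .
\end{equation}
For a subgroup $M$ of $\Sym(\Gamma)$ normalised by $\Gamma$, let $M^*$ be the compact group of all permutations which lie over the identity and have all their components in $M$. Let $C_\Gamma$ be the group of all permutations of $V$ which fix $0$ and commute with $\Gamma$. We now define three families of groups.

\smallskip\noindent\emph{Affine type.} For a subfield $F$ and $\Theta\le\Aut(F)$, the group $A(F,\Theta)$ consists of the maps $v\mapsto\beta(v)+a$, where $a\in V$ and $\beta$ is a semilinear bijection of $V_F$ whose field automorphism lies in $\Theta$.

\smallskip\noindent\emph{Symmetric type.} For $\Gamma\le\F_q^\times$ and $\Gamma\le N\trianglelefteq H\le\Sym(\Gamma)$, the group $S(\Gamma;N,H)$ consists of the permutations which lie over an element of $C_\Gamma$ and whose components all belong to a single coset of $N$ in $H$.

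\smallskip\noindent\emph{Projective type.} Let $F$ be a subfield and $\Gamma=F^\times$. We identify $\Sym(\Gamma)$ with the first factor of $\Sym(\Gamma)\times\Aut(F)$. A pair $(D,\hat H)$ is \emph{admissible} for $F$ if
\begin{itemize}
\item $\Gamma\le\hat H\le\Sym(\Gamma)\times\Aut(F)$;
\item $D$ is a normal subgroup of $\hat H$ contained in $\Sym(\Gamma)$;
\item $\theta(\mu)^{-1}h\mu\in hD$ for all $(h,\theta)\in\hat H$ and $\mu\in\Gamma$.
\end{itemize}
The group $P(F;D,\hat H)$ consists of the permutations $g$ which lie over a semilinear bijection of $V_F$, with field automorphism $\theta$ say, and for which all pairs $(g_v,\theta)$ belong to a single coset of $D$ in $\hat H$.

\smallskip
In the last two families the condition on $g$ does not depend on the choice of the map below it. All three families consist of supergroups: they are groups by~\eqref{eq:product}, they contain $\GL(V)$, and any failure of the defining conditions is witnessed on a finite set.

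\begin{thm}\label{thm:groups}
Let $G$ be a closed permutation group on $V$ containing $\GL(V)$. Then one of the following holds.
\begin{enumerate}
\item $G=\Sym(V)$.
\item $G$ is one of the groups $A(F,\Theta)$.
\item $G$ is one of the groups $S(\Gamma;N,H)$.
\item There are a subfield $F$, a pair $(D,\hat H)$ admissible for $F$, and a normal subgroup $N$ of $\hat H$ contained in $D$, such that $D/N$ is a $p$-group, $G$ contains $\GL(V_F)$ and $N^*$, and $G\,D^*=P(F;D,\hat H)$.
\end{enumerate}
If $q$ is tame, then in case (4) we have $N=D$, and hence $G=P(F;D,\hat H)$.
\end{thm}

For tame $q$ this is a complete and finite list. For other $q$ it determines $G$ up to the pro-$p$ group $D^*/N^*$. We do not list the possibilities inside that layer; by the next theorem there are infinitely many.

\subsection{The reduct formulation}

\begin{thm}\label{thm:reducts}
The countably infinite vector space over $\F_q$ has finitely many reducts up to first-order interdefinability if and only if $q$ is tame. If $q$ is not tame, then there is an infinite sequence of reducts, each of which is a proper reduct of its predecessor.
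\end{thm}

Every prime is tame. The square $p^2$ is tame if and only if $p\ge5$. The cube $p^3$ is tame if and only if $p^2+p+1$ is composite. Indeed, a prime divisor of $p^3-1$ congruent to $1$ modulo $p$ divides $p^2+p+1$, with a cofactor that is also congruent to $1$ and is therefore equal to $1$. So there are finitely many reducts for $q=25,49,243,343$, and infinitely many for $q=4,9,27,125$.

\section{Algebraic closure and subfields}\label{sec:closure}

Fix a supergroup $G$. For finite $S\subseteq V$, let $\cl(S)$ be the union of the finite orbits of the pointwise stabiliser of $S$ in $G$. This is a $G$-invariant closure operator. Its values are called \emph{closed sets}. A tuple is \emph{free} if each of its entries lies outside the closure of the preceding ones.

\begin{lem}\label{lem:closure}
Let $S\subseteq V$ be finite.
\begin{enumerate}
\item[(a)] $\cl(S)\subseteq\spn S$, independent tuples are free, and $G$ is transitive on the free tuples of any given length.
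\item[(b)] Reordering a free tuple gives a free tuple, and $\cl$ has the exchange property.
\item[(c)] If $u_1,\dots,u_m$ are independent over $\spn S$, then $\cl(S\cup\{u_1,\dots,u_m\})\cap\spn S=\cl(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pointwise stabiliser of $S$ in $\GL(V)$ is transitive on $V\setminus\spn S$. Hence $\cl(S)\subseteq\spn S$, and the stabiliser in $G$ is transitive on $V\setminus\cl(S)$. Part (a) follows by induction on the length. Every free tuple is thus a $G$-translate of an independent one, and can be reordered. This gives (b). For (c), choose a free tuple $\bar s$ in $S$ with closure $\cl(S)$. If $w\in\spn S\setminus\cl(S)$, then $(\bar s,w,u_1,\dots,u_m)$ is free, and we may move $w$ to the end.
\end{proof}

We refer to an application of (c) as \emph{dropping} $u_1,\dots,u_m$. By (a), the closures of all free $k$-tuples have the same size, and no $k$ vectors have a larger closure.

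Call $(\lambda_1,\dots,\lambda_k)\in(\F_q^\times)^k$, where $k\geq 2$, a \emph{circuit} if $\sum\lambda_iv_i\in\cl(v_1,\dots,v_k)$ for independent $v_1,\dots,v_k$. Put
\begin{align*}
\Gamma&:=\{\lambda\in\F_q^\times : \lambda v\in\cl(v)\text{ for }v\ne0\},\\
F&:=\{\lambda\in\F_q : z+\lambda(x-y)\in\cl(x,y,z)\text{ for independent }x,y,z\}.
\end{align*}
These notions do not depend on the choice of the vectors, and $\Gamma$ is a subgroup of $\F_q^\times$.

\begin{lem}\label{lem:subfield}
Suppose that there is a circuit. Then $F$ is a subfield of $\F_q$, and the following hold.
\begin{enumerate}
\item[(a)] If $\bar v$ is independent, then $\cl(\bar v)\subseteq\spn{\bar v}_F$.
\item[(b)] If $S\subseteq V^\times$ is finite, then $\cl(S)$ contains every non-zero vector in the affine $F$-span of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\lambda_1,\dots,\lambda_k)$ be a circuit, let $v_1',v_1,\dots,v_k$ be independent, and put $w=\sum\lambda_iv_i$. By exchange, $v_2\in\cl(w,v_1,v_3,\dots,v_k)$. Hence
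\[
 w+\lambda_1(v_1'-v_1)\in\cl(v_1',v_2,\dots,v_k)\subseteq\cl(v_1',v_1,w,v_3,\dots,v_k).
\]
The last tuple is independent, so dropping $v_3,\dots,v_k$ shows that $\lambda_1\in F$. By symmetry, all entries of circuits lie in $F$.

Let $\lambda,\mu\in F$ be non-zero, and let $x,y,z,u$ be independent. The triple $(x,y,z+\lambda(x-y))$ is independent, so $\lambda+\mu\in F$. The triple $(u+\lambda(x-y),u,z)$ is independent, so $z+\mu\lambda(x-y)\in\cl(x,y,z,u)$, and dropping $u$ gives $\mu\lambda\in F$. Thus $F$ is a subfield. Multiplying a circuit by an element of $\Gamma$ gives a circuit, so $\Gamma\subseteq F$.

For (a), let $w\in\cl(\bar v)$ be non-zero, and drop the $v_i$ whose coefficient in $w$ is zero. The remaining coefficients form a circuit or a single element of $\Gamma$.

For (b), let $w=\sum_{i=1}^m\lambda_ix_i\ne0$, where $x_i\in S$, $\lambda_i\in F$ and $\sum\lambda_i=1$. Choose $u,u'$ independent over $\spn S$, and define $c_0=u$ and $c_i=c_{i-1}+\lambda_i(x_i-u')$. Each triple $(x_i,u',c_{i-1})$ is independent, so $c_m=u+w-u'$ lies in $\cl(S\cup\{u,u'\})$. As $w\ne0$, the triple $(u',u,c_m)$ is independent, so this closure also contains $w=c_m+(u'-u)$. Now drop $u,u'$.
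\end{proof}

\begin{prop}\label{prop:geometry}
One of the following holds.
\begin{enumerate}
\item[(i)] $G=\Sym(V)$.
\item[(ii)] $G$ moves $0$, the set $F$ is a subfield, $G\le A(F,\Aut(F))$, and the stabiliser $G_0$ satisfies (iv) with the same $F$.
\item[(iii)] $G$ fixes $0$, and $\cl(S)=\{0\}\cup\Gamma S$ for all finite $S$.
\item[(iv)] $G$ fixes $0$, the set $F$ is a subfield, and $\cl(S)=\spn S_F$ for all finite $S$. In this case $\Gamma=F^\times$, and every element of $G$ lies over a semilinear bijection of $V_F$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that there is no circuit. Dropping shows that $\cl(v_1,\dots,v_k)=\bigcup\cl(v_i)$ for independent tuples with $k\geq1$. The same then holds for free tuples, and so for all tuples. If $G$ fixes $0$, this is (iii). Otherwise $G$ is transitive, so $|\cl(v)|=|\cl(0)|=1$ for all $v$. Then all injective tuples are free, and (i) holds.

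From now on assume that there is a circuit, and put $r=|F|$.

\emph{Case 1: $G$ fixes $0$.} Suppose that for every independent $k$-tuple, the non-zero part of its closure is just its affine $F$-span, and so has $r^{k-1}$ elements. Let $x,y,u,u'$ be independent. Then $(x,y,x+y)$ is free. Its closure therefore has $r^2$ non-zero elements, and contains some $e\in\spn{x,y}\setminus\spn{x,y}_F$. Likewise, $\cl(u,u',u+u')$ contains some $e'\in\spn{u,u'}\setminus\spn{u,u'}_F$. By Lemma~\ref{lem:subfield}(b), the closure of the five vectors $x,y,x+y,u,u'$ contains $\spn{x,y,u,u'}_F$, and hence also $e$ and $e'$. It thus has at least $r^4+1$ non-zero elements, although five vectors allow at most $r^4$. This is a contradiction.

So the closure of some independent tuple $\bar v$ contains a non-zero vector $w$ outside the affine $F$-span of $\bar v$. By Lemma~\ref{lem:subfield}(a), the affine $F$-span of $(\bar v,w)$ is $\spn{\bar v}_F$, so $\cl(\bar v)=\spn{\bar v}_F$. The same argument applies to all independent extensions of $\bar v$. By dropping, the conclusion holds for all independent tuples.

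Now let $S\subseteq V^\times$ be finite, and choose $u,u'$ independent over $\spn S$. Apply Lemma~\ref{lem:subfield}(b) to $S\cup\{u,u',u+u'\}$, whose affine $F$-span contains $0$, and drop $u,u'$. This gives $\spn S_F\subseteq\cl(S)$. In particular, a free $k$-tuple is $F$-independent. Its closure has $r^k$ elements, and so equals its $F$-span. Hence $\cl(S)=\spn S_F$ for all $S$. The last assertion of (iv) is the fundamental theorem of projective geometry.

\emph{Case 2: $G$ moves $0$.} The closure operator of the supergroup $G_0$ is $S\mapsto\cl(S\cup\{0\})$, and it has a circuit. By Case~1 it is the span over some subfield $F'$. If $\bar v$ is an independent $k$-tuple, then $(0,\bar v)$ is free. So free $(k+1)$-tuples have closures of size $|F'|^k$. Lemma~\ref{lem:subfield} gives $r^k\le|F'|^k\le r^{k+1}$ for all $k$, whence $F'=F$.

The closed sets containing $0$ are thus the finite $F$-subspaces. The other non-empty closed sets are the sets $\cl(\bar s)$ for which $(0,\bar s)$ is free, that is, for which $\bar s$ is $F$-independent. By Lemma~\ref{lem:subfield}(b) and a comparison of sizes, such a set is the affine $F$-span of $\bar s$. So $G$ permutes the finite affine $F$-subspaces, and (ii) follows from the fundamental theorem of affine geometry.
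\end{proof}

\section{Ramsey theory: canonizing components}

In this section $E$ is an arbitrary finite field. An ordered basis of an $E$-space, together with an order on $E$, induces an antilexicographic order on the space. Relative to such an order, the relevant invariant of a non-zero vector is its last non-zero coordinate. For functions with finite range, the notion of canonicity from~\cite{BP,PPPPS} therefore takes the following form.

\begin{defn}
Let $\chi$ be a function on the non-zero vectors of an $E$-space, and let $\bar b=(b_1,\dots,b_k)$ be $E$-independent. We call $\chi$ \emph{canonical on $\bar b$} if, for $(\lambda_1,\dots,\lambda_k)\in E^k\setminus\{0\}$, the value $\chi(\sum\lambda_ib_i)$ depends only on the last non-zero coefficient $\lambda_i$, and not on its index. If $(v,\bar b)$ is $E$-independent, we call $\chi$ \emph{canonical on $\bar b$ over $v$} if $w\mapsto\chi(\mu v+w)$ is canonical on $\bar b$ for each $\mu\in E$.
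\end{defn}

We use the following case of the theorem of Graham, Leeb and Rothschild~\cite{GLR}. For all $k,c$ there is $m$ such that, whenever the one-dimensional subspaces of $E^m$ are coloured with $c$ colours, there is a $k$-dimensional subspace all of whose one-dimensional subspaces have the same colour.

\begin{prop}\label{prop:ramsey}
Let $k,c\ge1$.
\begin{enumerate}
\item[(a)] There is $m$ such that every $c$-valued function on the non-zero vectors of an $m$-dimensional $E$-space is canonical on some $k$-tuple.
\item[(b)] Let $v$ be a non-zero vector of an infinite-dimensional $E$-space. Every $c$-valued function on the non-zero vectors of this space is canonical over $v$ on some $k$-tuple.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix coordinates, and call a vector monic if its last non-zero coordinate is $1$. Colour the line through a monic vector $w$ by the function $\lambda\mapsto\chi(\lambda w)$ on $E^\times$. Take a monochromatic subspace of dimension $k$. It has a basis $b_1,\dots,b_k$ of monic vectors whose last non-zero positions increase strictly. The last non-zero coordinate of $\sum\lambda_ib_i$ is then the last non-zero $\lambda_i$, as required.

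(b) Apply (a) to the function $w\mapsto(\chi(\mu v+w))_{\mu\in E}$ on a large finite subspace not containing $v$.
\end{proof}

\section{Applying canonical functions}

For $h\in\Sym(\Gamma)$ and $v\in V^\times$, let $[h]_v$ be the permutation which sends $\lambda v$ to $h(\lambda)v$ for $\lambda\in\Gamma$, and fixes all vectors outside $\Gamma v$.

\subsection{Behaviours generating $C_\Gamma$ and $\GL(V_F)$}

Let $G$ satisfy (iii) or (iv) of Proposition~\ref{prop:geometry}. Put $L=C_\Gamma$ in case (iii) and $L=\GL(V_F)$ in case (iv). In both cases $L$ contains $\GL(V)$, commutes with $\Gamma$, and preserves $\cl$.

\begin{prop}\label{prop:contains}
$G$ contains $L$.
\end{prop}

\begin{proof}
In case (iii), every element of $G$ lies over an element of $L$. In case (iv), the elements with this property form a supergroup of finite index in $G$, which has the same closure operator. We replace $G$ by this subgroup.

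Call a map on a finite set \emph{realized} if it extends to an element of $G$. Call the closure of $m$ independent vectors a \emph{generic set of rank $m$}. The description of $\cl$ shows that closed subsets of generic sets are generic. It also shows that an element of $L$ mapping a generic set onto a generic set agrees there with an element of $\GL(V)$, and so is realized there.

Let $N_m$ be the group of those $h\in\Sym(\Gamma)$ for which $[h]_v$ is realized on $C$, where $C$ is generic of rank $m$ and $0\ne v\in C$. This does not depend on $(C,v)$, since $\GL(V)$ is transitive on such pairs. The groups $N_m$ decrease, so they equal a fixed group $N_\infty$ for all $m\ge m_0$.

Fix $k\ge m_0$, and let $U$ be a finite subspace of sufficiently large dimension. Since $U$ is closed, it is the closure of a free tuple. Hence some $g\in G$ maps it onto a generic set. Let $g$ lie over $\beta\in L$. By Proposition~\ref{prop:ramsey}(a) for the field $\F_q$, the function $v\mapsto g_v$ is canonical on some $b_1,\dots,b_k\in U$. Put $W=\spn{b_1,\dots,b_k}$. For $0\ne v\in W$ we then have $g_v=\sigma_c$, where $c\in\F_q^\times$ is the last non-zero coefficient of $v$ and $\sigma_c$ depends only on $c$.

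We claim that $\sigma_c\sigma_1^{-1}\in N_\infty$ for every $c$. Put $C=\cl(b_1,\dots,b_k)$, and let $\alpha\in\GL(V)$ send $b_1$ to $cb_1$ and fix $b_2,\dots,b_k$. The sets $\beta(C)$ and $\beta\alpha(C)$ are closed subsets of $\beta(U)=g(U)$, and so are generic. Therefore $\beta\alpha\beta^{-1}$ is realized on $\beta(C)$, and so is
\[
 (\beta\alpha\beta^{-1})^{-1}\,g\alpha g^{-1}\colon\quad \lambda\beta(v)\longmapsto \bigl(g_{\alpha(v)}g_v^{-1}\bigr)(\lambda)\,\beta(v).
\]
If $v\in C$ lies outside $\cl(b_1)$, then $v$ and $\alpha(v)$ have the same last non-zero coefficient, so $g_{\alpha(v)}=g_v$. The displayed map is thus the restriction of $[\sigma_c\sigma_1^{-1}]_{\beta(b_1)}$ to $\beta(C)$. This proves the claim.

Let $T$ be any set of representatives for the fibres in $W$. By the claim, we can correct $g$ on the generic set $\beta(W)$ one fibre at a time. It follows that the map $f_T$ on $W$ given by
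\[
 f_T(0)=0,\qquad f_T(\lambda t)=\sigma_1(\lambda)\beta(t)\quad(\lambda\in\Gamma,\ t\in T)
\]
is realized. Now let $\alpha\in L$ satisfy $\alpha(W)=W$. On $W$ we have
\[
 \alpha=f_{\alpha(T)}^{-1}\circ(\beta\alpha\beta^{-1})\circ f_T .
\]
All three factors are realized, so $\alpha$ is realized on $W$. Conjugating by $\GL(V)$, we get the same for every subspace of dimension $k$ in place of $W$. On any finite set, an arbitrary element of $L$ agrees with an element of $L$ that leaves a finite subspace containing this set invariant. As $k$ was arbitrary and $G$ is closed, $L\le G$.
\end{proof}

Let $K$ be the compact group of those elements of $G$ which lie over the identity. In $K$ components multiply pointwise. For $g\in K$ and $\alpha\in L$, the conjugate $g^\alpha=\alpha^{-1}g\alpha$ belongs to $K$ and has components $g_{\alpha(v)}$. Hence the groups
\[
 H:=\{g_v: g\in K\}\qquad\text{and}\qquad N:=\{h\in\Sym(\Gamma):[h]_v\in K\}
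\]
do not depend on $v$. Moreover, $\Gamma\le H$ and $N\trianglelefteq H$. As $G$ is closed, $N^*\le K$.

\subsection{The affine and symmetric types}

\begin{prop}\label{prop:easy}
In case (ii) of Proposition~\ref{prop:geometry}, $G=A(F,\Theta)$ for some $\Theta$. In case (iii), $G=S(\Gamma;N,H)$.
\end{prop}

\begin{proof}
In case (ii), Proposition~\ref{prop:contains} applied to $G_0$ gives $\GL(V_F)\le G_0$. So $G_0$ consists of all semilinear bijections with field automorphism in some group $\Theta$. Choose $g\in G$ with $g(v)=\beta(v)+a$ and $a\ne0$, and choose $\alpha\in\GL(V_F)$ moving $a$. Then $g(\beta^{-1}\alpha\beta)g^{-1}\alpha^{-1}$ is the translation by $a-\alpha(a)$. By conjugation $G$ contains all translations, so $G=A(F,\Theta)$.

In case (iii), $C_\Gamma\le G$ implies that $\Gamma\le N$ and $G=C_\Gamma K$. Let $g\in K$, and let $v,w$ lie in different fibres. Let $\alpha\in C_\Gamma$ exchange $\lambda v$ and $\lambda w$ for all $\lambda\in\Gamma$ and fix everything else. Then $g(g^\alpha)^{-1}$ is trivial outside $\Gamma v\cup\Gamma w$, and has component $g_vg_w^{-1}$ at $v$. Conjugating by $C_\Gamma$, we can move the second fibre off any finite set while keeping $v$ fixed. As $G$ is closed, $g_vg_w^{-1}\in N$. Components within one fibre are congruent modulo $N$ by~\eqref{eq:twist}. Thus $G\le S(\Gamma;N,H)$. Equality holds because $G$ contains $C_\Gamma$ and $N^*$, and each element of $H$ is a component of an element of $K$.
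\end{proof}

\subsection{Behaviours generating permutations of one fibre}

In this subsection and the next, $G$ satisfies (iv), so that $L=\GL(V_F)$ and $\Gamma=F^\times$. The following lemma says that if an element of $K$ is concentrated on one fibre modulo a normal subgroup, then the same holds exactly for some other element of $K$. We state it in the finite form that we will need.

\begin{lem}\label{lem:lifting}
Let $N\le M\trianglelefteq H$. There is $d\geq2$ with the following property. If $C$ is an $F$-subspace of dimension $d$, if $0\ne v\in C$, and if $g\in K$ satisfies $g_w\in M$ for all $w\in C\setminus Fv$, then $g_v\in M$.
\end{lem}

\begin{proof}
Suppose that there is no such $d$. The group $L$ is transitive on the pairs $(C,v)$ with $C$ of a given dimension, and $K$ is compact. So there are $g\in K$ and $v\ne0$ such that $g_v\notin M$, while $g_w\in M$ for all $w\notin Fv$.

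Let $k\ge2$. By Proposition~\ref{prop:ramsey}(b) for the field $F$, the function $w\mapsto g_w$ is canonical over $v$ on some $b_1,\dots,b_k$. Let $\alpha\in L$ send $v$ to $v+b_1$ and fix $b_2,\dots,b_k$, and put $C=\spn{v,b_2,\dots,b_k}_F$. A vector $u\in C\setminus Fv$ has the form $\mu v+w$ with $0\ne w\in\spn{b_2,\dots,b_k}_F$. Its image is $\alpha(u)=\mu v+\mu b_1+w$, so $g_{\alpha(u)}=g_u$ by canonicity. Hence $g(g^\alpha)^{-1}$ agrees on $C$ with $[h]_v$, where
\[
 h=g_v\,g_{v+b_1}^{-1}\in g_vM .
\]
Some $h$ arises in this way for infinitely many $k$. Conjugating by $L$, we see that $[h]_v$ agrees with an element of $K$ on every finite set. Thus $h\in N\le M$, which contradicts $g_v\notin M$.
\end{proof}

\subsection{Climbing up a chief series}

\begin{lem}\label{lem:layer}
Let $N\le M<M'$, where $A=M'/M$ is a chief factor of $H$ which is not a $p$-group. Then the index of $K\cap M^*$ in $K\cap (M')^*$ is at most $|A|$.
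\end{lem}

\begin{proof}
For $g\in K\cap(M')^*$, define $f_g\colon V^\times\to A$ by $f_g(v)=g_vM$. These functions form a group $\Phi$ which is closed under precomposition with $L$. We have to show that $|\Phi|\le|A|$. Let $d$ be as in Lemma~\ref{lem:lifting} for $M$.

Suppose first that $A$ is abelian. Its order is then prime to $p$, and we write it additively. Let $f\in\Phi$, and let $v,w$ be $F$-independent. Choose an $F$-subspace $C$ of dimension $d$ which contains $v$ but not $w$. For each $F$-linear form $\varphi$ on $C$, extend the injection $u\mapsto u+\varphi(u)(w-v)$ to some $\alpha_\varphi\in L$. Consider
\[
 f':=\sum_{\varphi(v)=0}f\circ\alpha_\varphi\;-\sum_{\varphi(v)=1}f\circ\alpha_\varphi\ \in\ \Phi .
\]
If $u\in C\setminus Fv$, then in each of the two sums $\varphi(u)$ takes every value in $F$ exactly $|F|^{d-2}$ times. So $f'(u)=0$. By Lemma~\ref{lem:lifting},
\[
 0=f'(v)=|F|^{d-1}\bigl(f(v)-f(w)\bigr).
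\]
Hence $f(v)=f(w)$, and all members of $\Phi$ are constant.

Now suppose that $A$ is non-abelian, and hence perfect. Fix $v\ne0$. For $S\subseteq V\setminus Fv$, let $A_S$ be the set of values $f(v)$, where $f\in\Phi$ is trivial on $S$. Conjugation by $K$ shows that $A_S$ is normal in $H/M$, so it is $1$ or $A$. Taking commutators gives $A_{S\cup S'}\ge[A_S,A_{S'}]$. By the transitivity of $L$ on $F$-independent pairs, all the groups $A_{\{w\}}$ coincide. If they were equal to $A$, then $A_S=A$ for every non-empty finite $S$, contrary to Lemma~\ref{lem:lifting}. So a member of $\Phi$ which is trivial at some $w$ is trivial outside $Fw$. By~\eqref{eq:twist} it is trivial on $\Gamma w$ as well. Thus evaluation at $w$ embeds $\Phi$ into $A$.
\end{proof}

Define $D$ by letting $D/N$ be the largest normal $p$-subgroup of $H/N$.

\begin{lem}\label{lem:constant}
If $g\in G$ lies over a semilinear bijection $\beta$ of $V_F$, then all components of $g$ belong to one left coset of $D$.
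\end{lem}

\begin{proof}
Let $C$ be a finite $F$-subspace. Taking components modulo $N$ at one representative of each fibre in $C$ maps $K$ onto a subgroup $K_C$ of a finite power of $H/N$. A chief series of $H$ from $N$ to $H$ induces a normal series of $K_C$. The chief factors which are $p$-groups contribute $p$-groups. By Lemma~\ref{lem:layer}, each other chief factor $A$ contributes a group of order at most $|A|$. So a Sylow $p$-subgroup of $K_C$ has index at most $|H|$, and its core is a normal $p$-subgroup of index at most $|H|!$. Each coordinate projection $K_C\to H/N$ is onto, and so maps this core into $D/N$. As the bound $|H|!$ does not depend on $C$, there are only finitely many functions $v\mapsto k_vD$ with $k\in K$.

The elements of $G$ lying over $\beta$ are the $gk$ with $k\in K$, and their components are $g_vk_v$. So the set $\Psi$ of functions $v\mapsto g'_vD$, where $g'\in G$ lies over $\beta$, is finite too. It is closed under precomposition with any $\alpha\in L$, because $(\beta\alpha\beta^{-1})^{-1}g'\alpha\in G$ lies over $\beta$ and has components $g'_{\alpha(v)}$.

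Choose a finite $F$-subspace $C$ on which the members of $\Psi$ have distinct restrictions. Each member is then invariant under the pointwise stabiliser of $C$ in $L$, and so is constant on $V\setminus C$. Any two non-zero vectors are the images of two vectors outside $C$ under an element of $L$. Hence every member of $\Psi$ is constant.
\end{proof}

\begin{prop}\label{prop:projective}
There is a group $\hat H$ such that $(D,\hat H)$ is admissible for $F$, $N\trianglelefteq\hat H$, and $G\,D^*=P(F;D,\hat H)$.
\end{prop}

\begin{proof}
Let $\hat H$ consist of all pairs $(g_v,\theta)$, where $v\ne0$ and $g\in G$ lies over a semilinear bijection with field automorphism $\theta$. Multiplying $g$ on the right by an element of $L$ moves a component to any position we like. So $\hat H$ is a group by~\eqref{eq:product}. If $g$ lies over $\beta\in L$, then $\beta^{-1}g\in K$ has the same components. Hence $\hat H\cap\Sym(\Gamma)=H$, and $H\trianglelefteq\hat H$. The identity
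\[
 g\,[h]_v\,g^{-1}=[g_vhg_v^{-1}]_{\beta(v)}
\]
shows that $N\trianglelefteq\hat H$. Since $D/N$ is characteristic in $H/N$, also $D\trianglelefteq\hat H$. By Lemma~\ref{lem:constant} and~\eqref{eq:twist}, the pair $(D,\hat H)$ is admissible and $G\,D^*\subseteq P(F;D,\hat H)$.

Conversely, let $g'\in P(F;D,\hat H)$ lie over $\beta$, with field automorphism $\theta$ and components in $hD$, where $(h,\theta)\in\hat H$. Some $g\in G$ lies over a bijection with field automorphism $\theta$ and has $h$ as a component. By Lemma~\ref{lem:constant}, all its components lie in $hD$. After multiplying $g$ on the left by an element of $L$, we may assume that it lies over $\beta$. Then $g^{-1}g'\in D^*$.
\end{proof}

\subsection{Groups containing a full cycle}

It remains to decide when $D/N$ can be non-trivial. The group $H$ contains $\Gamma$, and hence a cycle through all $|F|-1$ points. We use the following theorem of Jones~\cite{Jones}, which depends on the classification of finite simple groups. If a primitive permutation group $H$ of degree $m>1$ contains an $m$-cycle, then one of the following holds.
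\begin{enumerate}
\item[(J1)] $m$ is prime and $H\le\mathrm{AGL}_1(m)$.
\item[(J2)] $H$ is the alternating or symmetric group of degree $m$.
\item[(J3)] $\mathrm{PGL}_d(s)\le H\le\mathrm{P\Gamma L}_d(s)$ and $m=(s^d-1)/(s-1)$, for some prime power $s$ and some $d\ge2$.
\item[(J4)] $H$ is one of the simple groups $\mathrm{PSL}_2(11)$, $M_{11}$, $M_{23}$.
\end{enumerate}
We also use Zsigmondy's theorem~\cite{Zs}: if $t\ge2$, $e\ge3$ and $(t,e)\ne(2,6)$, then there is a prime modulo which $t$ has multiplicative order $e$.

\begin{lem}\label{lem:cycle}
The following are equivalent.
\begin{enumerate}
\item[(a)] $q$ is not tame.
\item[(b)] Some group $H$ with $\F_q^\times\le H\le\Sym(\F_q^\times)$ has a composition factor of order $p$.
\item[(c)] For some divisor $m$ of $q-1$, some permutation group $H$ of degree $m$ contains an $m$-cycle and has a composition factor of order $p$.
\end{enumerate}
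\end{lem}

\begin{proof}
Assume (a). If $q-1$ has a prime divisor $k\equiv1\pmod p$, put $B=\mathrm{AGL}_1(k)$. Otherwise $q$ is a power of $9$, and we put $k=4$ and $B=\Sym(4)$. In both cases $k$ divides $q-1$, and $B$ contains a $k$-cycle and has a composition factor of order $p$. The wreath product of $B$ with a regular cyclic group of degree $(q-1)/k$ contains a $(q-1)$-cycle. As $\F_q^\times$ is cyclic, this gives (b). Clearly (b) implies (c).

Assume (c), with $m$ minimal. Then $m>1$ and $p\nmid m$. Suppose that $H$ preserves a non-trivial system of blocks. The kernel of its action on the blocks is a subdirect product of normal subgroups of the groups induced on the single blocks by their stabilisers. So every composition factor of $H$ occurs in the group induced on the set of blocks, or in the group induced on one block. Both groups contain a full cycle and have a degree properly dividing $m$. This contradicts minimality, so $H$ is primitive.

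If $p=2$, then $q-1>1$ has an odd prime divisor, and (a) holds. Let $p$ be odd. In case (J1), $p$ divides $m-1$, and (a) holds. In case (J2), we must have $p=3$ and $m=4$. Then $4$ divides $3^n-1$, so $n$ is even and (a) holds. Case (J4) is impossible.

In case (J3), the pairs $(d,s)=(2,2)$ and $(2,3)$ fall under (J2). For all other pairs $\mathrm{PSL}_d(s)$ is a non-abelian simple group. Writing $s=t^f$ with $t$ prime, we see that $p$ divides $\gcd(d,s-1)$ or $f$. The first alternative gives $m\equiv d\equiv0\pmod p$, which is false. So $p$ divides $f$, and $fd\ge6$. The case $(t,fd)=(2,6)$ would mean that $p=3$ and $m=9$, which is again impossible. Hence there is a prime $k$ modulo which $t$ has order $fd$. It divides $s^d-1$ but not $s-1$, so it divides $m$, and thus $q-1$. Moreover $k\equiv1\pmod{fd}$, so $k\equiv 1\pmod p$ and (a) holds.
\end{proof}

If $q$ is tame, then by Lemma~\ref{lem:cycle} the group $H$ in case (iv) has no composition factor of order $p$, and so $D=N$. Theorem~\ref{thm:groups} is therefore a consequence of Propositions~\ref{prop:geometry}, \ref{prop:contains}, \ref{prop:easy} and~\ref{prop:projective}.

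\subsection{Climbing without end}\label{sec:chain}

\begin{prop}\label{prop:chain}
If $q$ is not tame, then there is an infinite strictly ascending chain of supergroups.
\end{prop}

\begin{proof}
Put $\Gamma=\F_q^\times$. By Lemma~\ref{lem:cycle}, some group $H$ with $\Gamma\le H\le\Sym(\Gamma)$ has a chief factor $A=M'/M$ which is an elementary abelian $p$-group. We write $A$ additively. For $g\in(M')^*$, define $f_g\colon V\to A$ by $f_g(v)=g_vM$ for $v\neq0$ and $f_g(0)=0$. For $k\ge1$, let
\[
 K_k:=\Bigl\{g\in(M')^*:\ \sum_{u\in U}f_g(u)=0\text{ for every affine subspace $U$ of dimension }k\Bigr\}.
\]
This is a compact group normalised by $\GL(V)$. Hence $G_k:=K_k\GL(V)$ is a supergroup. Every affine subspace of dimension $k+1$ is a disjoint union of affine subspaces of dimension $k$, so $G_k\le G_{k+1}$.

We claim that the union of the $K_k$ is dense in $(M')^*$. Let $g\in(M')^*$, and let $\rho$ be a linear projection of $V$ onto a finite subspace $C$. Put $g'_v=g_{\rho(v)}$ if $\rho(v)\ne0$, and $g'_v=1$ otherwise. These values satisfy~\eqref{eq:twist} with $\theta$ the identity. They therefore define an element $g'\in(M')^*$, which agrees with $g$ on $C$ and satisfies $f_{g'}=f_g\circ\rho$. If $U$ is an affine subspace of dimension $k>\dim C$, then each value of $\rho$ on $U$ is taken a multiple of $q$ times. So $g'\in K_k$, which proves the claim.

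Suppose that the sequence is constant from $G_k$ on. By the claim, $G_k$ contains $(M')^*$, and in particular it contains $[h]_v$ for some $h\in M'\setminus M$ and $v\neq 0$. An element of $\GL(V)$ which fixes all lines is a scalar. So $g:=\lambda\,[h]_v$ belongs to $K_k$ for some $\lambda\in\Gamma$. The function $f_g$ takes a constant value $a$ outside $\spn v$, and $f_g(v)=a+b$, where $b=hM\ne0$. Choose an affine subspace $U$ of dimension $k$ with $U\cap\spn v=\{v\}$. Then
\[
 \sum_{u\in U}f_g(u)=q^ka+b=b\ne0,
\]
a contradiction. Hence infinitely many of the inclusions $G_k\le G_{k+1}$ are strict.
\end{proof}

For tame $q$, the groups in Theorem~\ref{thm:groups} are indexed by finitely many parameters. Together with Proposition~\ref{prop:chain}, this proves Theorem~\ref{thm:reducts}.

\end{document}
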